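\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\p}{\mathbf p}
\newcommand{\sz}{\mathsf z}
\newcommand{\sy}{\mathsf y}
\newcommand{\sP}{\mathsf P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Bayesian estimation in differential equation models\\ over long time horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameters of a system of ordinary differential equations (ODEs) are often estimated from one noisy trajectory with unknown initial state. Existing Bernstein--von Mises theorems keep the time horizon $T$ fixed. Solutions may separate exponentially fast, so their proofs reach only $T$ of order $\log n$, where $n$ is the sample size. We show that the theorem holds for all $T\le n^\gamma$, for some $\gamma>0$, in every analytic, controllable and structurally identifiable system with bounded solutions that is driven by a known random input. The system may be partially observed and chaotic. No stability, hyperbolicity or ergodicity is assumed, and the random part of the input may tend to zero. For almost every true parameter and input, the posterior distribution of each parameter is asymptotically normal with the Cram\'er--Rao variance, whatever the order of that variance. A two-step posterior based on B-splines has the same limit, and the normal approximation can be computed with polynomially many arithmetic operations. The main step is geometric: near a typical trajectory, the set of all trajectories is a single, nearly flat sheet on a scale polynomial in $1/T$.
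\end{abstract}

\tableofcontents

\section{Introduction}

Consider a regression model whose mean function is the output $h(x(t))$ of a system of ordinary differential equations (ODEs)
\begin{equation}\label{intro}
\frac{dx(t)}{dt}=F(t,x(t),u(t),\theta),\qquad t\in[0,T].
\end{equation}
The functions $F$ and $h$ are known, and so is the input $u$, which may be a dose, a harvest or a driving force. The parameter $\theta$ and the initial state are unknown, and we have $n$ noisy measurements. A standard example is the Duffing oscillator
\begin{equation}\label{duffing}
y''(t)+\theta_1y'(t)+\theta_2y(t)+\theta_3y(t)^3=u(t),
\end{equation}
in which only the position $y$ is measured. Depending on $\theta$ and $u$, its solutions may merge or may separate exponentially fast.

For a fixed horizon $T$ the estimation problem is well understood. Least squares with a numerical solver was studied by \citet{xue}, and the generalized profiling method of \citet{ramsay} by \citet{qi}. The two-step method of \citet{varah} first smooths the data and then fits the equation. Its $\sqrt n$-consistency was proved by \citet{brunel} and \citet{gugushvili}. \citet{bg15} proved a Bernstein--von Mises theorem for a Bayesian two-step method. \citet{bg17} obtained efficient versions, both for the ordinary posterior and for a posterior induced by projecting a spline on the set of solutions. \citet{paulin} established normal approximations for partially observed chaotic systems, and \citet{nickl} and \citet{konen} did so for evolution equations in infinite dimension. The horizon is fixed in all of these results.

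The obstacle to long horizons is that derivatives of the solution with respect to the unknowns can be as large as $e^{CT}$. A Taylor expansion of the likelihood then needs $n\ge e^{CT}$ observations. \citet{ribeiro} describe this growth and the many local optima that accompany it. The classical theory of system identification avoids it by assuming that the model forgets its past exponentially fast \citep{ljung}. Without that assumption, \citet{mcgoff} proved consistency of maximum likelihood for classes that include uniformly hyperbolic systems. The covariance matrix of the linearized problem was studied numerically by \citet{spoto} and analytically by \citet{maro}. Finite sample bounds for analytic systems with random inputs are available when the noise enters the dynamics and the state is observed exactly \citep{musavi}, in which case long trajectories need not be fitted. We know of no result that justifies normal approximations or credible intervals for a general nonlinear model \eqref{intro} beyond horizons of order $\log n$.

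In this paper we prove that polynomially many observations, $n\ge T^{C}$, are enough when the input is random. Apart from analyticity and boundedness, we need only the two conditions that one would check before any experiment: controllability and structural identifiability. We prove a Bernstein--von Mises theorem in total variation, the efficiency of least squares and of a two-step posterior, and a polynomial bound on the cost of computing the normal approximation. The proof uses no information about Lyapunov exponents or invariant measures. In particular it covers systems with tangencies or with exponents that fluctuate about zero, for which shadowing estimates are known to break down \citep{dawson}.

The idea is as follows. As in multiple shooting \citep{bock}, we regard a trajectory as the vector of its states at integer times, subject to constraints. The tangent space of the constraint set is encoded by the wedge product of the gradients of the constraints. This vector is holomorphic, and its norm lies between $e^{-D}$ and $e^{D}$ with $D$ polynomial in $T$. The logarithm of the norm is plurisubharmonic, so at most real points the relative change of the vector is only polynomially large. The random input makes the true trajectory such a point. Subharmonic estimates of this kind go back to Cartan and Nevanlinna, and were used for long matrix products by \citet{goldstein}. Averaging over a perturbation to exclude bad conditioning is the idea behind the estimate of \citet{wegner} and the smoothed analysis of \citet{spielman}. To our knowledge, their use to control the nonlinear geometry of the set of trajectories is new.

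Section 2 sets out the model and the priors, and Section 3 states the main results. Section 4 extends them to a computable approximation. Three examples are discussed in Section 5. The theorems are proved in Section 6, using lemmas that are collected in Section 7.

\section{Notations, model assumption and prior specification}

We write $\|\cdot\|$ for the Euclidean or Hermitian norm of a vector and for the operator norm of a matrix, and $\|\cdot\|_\infty$ for the maximum norm. An exterior form on $\C^N$ is normed by the Hermitian norm of its coefficients. The symbol $D$ before a map denotes its Jacobian matrix, $\Leb$ is Lebesgue measure, and $\|\cdot\|_{TV}$ is the total variation distance. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may change from line to line. They depend only on the fixed objects $F,h,K,U,\Z,\sigma,\pi,A$ introduced below.

The horizon $T$ is an integer. On the $j$th unit block the input is described by a vector $u_j$ in a compact box $U\subset\R^r$, for instance by its B-spline coefficients or its values as a step function. With a slight change in the meaning of $F$, the state $x(t)\in\R^d$ satisfies
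\begin{equation}\label{model}
x'(j+s)=F(s,x(j+s),u_j,\theta),\qquad 0\le s<1,\quad j=0,1,\dots
\end{equation}
The unknown $z=(\theta,x(0))$ lies in a compact box $\Z=\Theta\times K_0\subset\R^q$, where $\theta\in\R^p$ and $q=p+d$. Boxes have nonempty interior. The true value is $z_*$, with parameter component $\theta_*$. We write $x_j(z)=x(j)$ and $u=(u_0,u_1,\dots)$. For a block that starts at $x$, let $\Phi(x,v,\theta)$ be the state at its end when the input is $v$, and let $H(s;x,v,\theta)\in\R^{d'}$ be the output $h$ after time $s$. We assume the following.

\begin{itemize}
\item[(A1)] \emph{Boundedness and analyticity.} A compact semialgebraic set $K$ contains $x_j(z)$ for all $j$, all $z\in\Z$ and all inputs in $U$. Solutions with $(x,v,\theta)\in K\times U\times\Theta$ exist for a unit time. On a complex neighborhood of the compact set that they trace, $F$ and $h$ are bounded and holomorphic in $(x,v,\theta)$, and $F$ is piecewise continuous in $s$.
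\item[(A2)] \emph{Controllability.} For every $(x,\theta)\in K\times\Theta$ there is $v\in U$ such that $D_v\Phi(x,v,\theta)$ has rank $d$.
\item[(A3)] \emph{Structural identifiability.} For almost every $(x,v,\theta)\in K\times U\times\Theta$, no other pair $(x',\theta')\in K\times\Theta$ gives the same output function $H(\cdot\,;x',v,\theta')$ on $[0,1]$.
\end{itemize}
By (A1), the maps $\Phi$ and $H(s;\cdot)$ are bounded and holomorphic on a fixed complex neighborhood of $K\times U\times\Theta$, and $H$ is uniformly Lipschitz in $s$ there. Identifiability on one block is measured by
\begin{equation}\label{kappa}
\kappa(x,v,\theta)=\inf_{(x',\theta')\in K\times\Theta\setminus\{(x,\theta)\}}
\frac{\|H(\cdot\,;x',v,\theta')-H(\cdot\,;x,v,\theta)\|_{L^2[0,1]}}{\|(x',\theta')-(x,\theta)\|}.
\end{equation}

The inputs $u_j$ are independent and are known to the statistician. The density $p_j$ of $u_j$ vanishes outside a box $U_j\subset U$. On $U_j$ it is bounded by $\Lambda\ge1$ and is $\Lambda$-Lipschitz. When we speak of the probability of a set of pairs $(z_*,u)$, the point $z_*$ is uniform on $\Z$ and independent of $u$.

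There are $m$ observations in each block, so $n=mT$. They are
\[
Y_{j,i}=h(x(j+i/m))+\varepsilon_{j,i},\qquad 0\le j<T,\quad 0\le i<m,
\]
which we stack as $Y=\mu(z_*)+\varepsilon$. The coordinates of $\varepsilon$ are independent, with a fixed common law of mean zero and known variance $\sigma^2$. The symbol $P_*$ denotes probability over $\varepsilon$ for given $(z_*,u)$. The working model for the errors is $N(0,\sigma^2)$, which need not be correct. The prior on $z$ has a positive Lipschitz density $\pi$ on $\Z$, and $\Pi(\cdot\mid Y)$ is the posterior.

We also consider a two-step posterior, which is the projection method of \citet{bg17} with exact solutions. On each block, expand each output in B-splines of a fixed order with $k_n\ge m^{1/3}$ equal knot intervals. Let $\sP$ be the orthogonal projection on the resulting linear space of mean vectors. A flat prior on this space gives the posterior $\tilde\mu\mid Y\sim N(\sP Y,\sigma^2\sP)$. The two-step posterior $\Pi^*(\cdot\mid Y)$ is the law of a measurably chosen minimizer of $\|\tilde\mu-\mu(z)\|$ over $z\in\Z$.

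The quantity of interest is $Az$, where $A$ is a fixed matrix with linearly independent rows. With $\dot\mu=D\mu(z_*)$, define the inverse Fisher information and the efficient centering
\[
\Sigma_n=\sigma^2(\dot\mu^{\top}\dot\mu)^{-1},\qquad
\hat z_n=z_*+(\dot\mu^{\top}\dot\mu)^{-1}\dot\mu^{\top}\varepsilon .
\]

\section{Main results}

We begin with the geometry. Given the input, a \emph{path} of length $T$ is a real or complex vector $(\theta,x_0,\dots,x_T)$ with $x_{j+1}=\Phi(x_j,u_j,\theta)$ for all $j<T$. Let $\xi_T(z)$ be the path whose first $q$ coordinates are $z$.

\begin{theorem}\label{thm1}
Assume (A1)--(A3). There are constants $C_0$ and $L_0$ with the following property. For every integer $L\ge\max(L_0,\Lambda)$ there is a set $E_L$ of pairs $(z_*,u)$, of probability at least $1-L^{-2}$, on which the following statements hold with $\delta=L^{-C_0}$.
\begin{itemize}
\item[(i)] We have $\dist(z_*,\partial\Z)>2\delta$, and $\kappa(x_j(z_*),u_j,\theta_*)\ge\delta$ for all $j<L$.
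\item[(ii)] For every $T\le L$ there is a holomorphic map $\Xi$ from $\{w\in\C^q:\|w\|<\delta\}$ to paths of length $T$. It is real for real $w$, $\Xi(0)=\xi_T(z_*)$, the columns of $D\Xi(0)$ are orthonormal, and
\[
D\Xi(0)^{\top}(\Xi(w)-\Xi(0))=w,\qquad \|\Xi(w)-\Xi(0)\|\le2\|w\|.
\]
Every path at distance less than $\delta$ from $\xi_T(z_*)$ is in the image of $\Xi$.
\item[(iii)] Let $\sz(w)$ denote the first $q$ coordinates of $\Xi(w)$. For every row $a^{\top}$ of $A$,
\[
\left|\frac{\det D\sz(w)}{\det D\sz(0)}-1\right|\le\frac{\|w\|}{\delta},\qquad
\frac{\|a^{\top}D\sz(w)-a^{\top}D\sz(0)\|}{\|a^{\top}D\sz(0)\|}\le\frac{\|w\|}{\delta}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By Cauchy's estimates, the curvature of the set of paths is $O(1/\delta)$ near the true path, although the derivatives of $\xi_T$ may be exponentially large. Part (ii) also excludes a second sheet passing nearby. The bounds in (iii) are relative. This matters because both denominators may be exponentially small in $T$.
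\end{remark}

The next theorem is our main result. Let $\lambda_n$ be the smallest eigenvalue of the correlation matrix associated with $A\Sigma_nA^{\top}$. For a scalar functional, $\lambda_n=1$.

\begin{theorem}\label{thm2}
Assume (A1)--(A3). There are constants $\gamma>0$ and $n_0$ such that, whenever $n\ge n_0$ and $\Lambda\le n^\gamma$, there is a set $\mathcal E_n$ of pairs $(z_*,u)$ of probability at least $1-n^{-\gamma}$ with the following property. If $(z_*,u)\in\mathcal E_n$ and $T\le n^\gamma$, then $\Sigma_n$ exists and, with $P_*$-probability at least $1-n^{-\gamma}$,
\begin{equation}\label{bvm}
\left\|\Pi(Az\in\cdot\mid Y)-N(A\hat z_n,A\Sigma_nA^{\top})\right\|_{TV}\le n^{-\gamma}\lambda_n^{-1/2}.
\end{equation}
If $\Lambda$ is fixed, then almost every $(z_*,u)$ belongs to $\mathcal E_n$ for all large $n$.
\end{theorem}

\begin{remark}
Thus each coordinate of $\theta$ and of $x(0)$ has an asymptotically normal posterior, with no condition on the Fisher information. Joint normality follows if $\lambda_n\gg n^{-2\gamma}$. We make no joint claim when the correlation matrix is closer to singular, as it can be for the initial state of a chaotic system.
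\end{remark}

\begin{remark}
One may take $u_j$ uniform on a cube of side $n^{-\gamma/r}$ about any prescribed value in the interior of $U$. The theorem therefore applies to any deterministic input, including a constant one, after a known and polynomially small random perturbation.
\end{remark}

The next result shows that the posterior gives valid and efficient frequentist inference, and that the two-step posterior does too.

\begin{theorem}\label{thm3}
Assume (A1)--(A3), let $\Lambda$ be fixed, let $A=a^{\top}$ be a nonzero row vector, and put $v_n=a^{\top}\Sigma_na$. For almost every $(z_*,u)$, the following hold as $n\to\infty$ with $T\le n^\gamma$.
\begin{itemize}
\item[(a)] $v_n^{-1/2}a^{\top}(\hat z_n-z_*)$ converges in law to $N(0,1)$. Every least squares estimator $\bar z_n$ satisfies $a^{\top}(\bar z_n-\hat z_n)=o_{P_*}(\sqrt{v_n})$.
\item[(b)] The distribution functions of $a^{\top}z$ under $\Pi^*(\cdot\mid Y)$ and of $N(a^{\top}\hat z_n,v_n)$ differ by $o_{P_*}(1)$ in the supremum norm.
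\item[(c)] If the errors are normal, then every sequence of estimators $\psi_n$ satisfies
\[
\lim_{M\to\infty}\liminf_{n\to\infty}\ \sup_{z:\ \|\mu(z)-\mu(z_*)\|\le M}\ v_n^{-1}\E_z(\psi_n-a^{\top}z)^2\ge1 .
\]
\end{itemize}
Consequently, the equal tailed credible intervals for $a^{\top}z$ from $\Pi$ and from $\Pi^*$ have asymptotically the nominal coverage and the efficient length.
\end{theorem}

\begin{remark}
The exponent $\gamma$ depends on the model through \L ojasiewicz exponents, and our proof makes it small. We do not treat a fixed sampling rate, where $T$ is proportional to $n$, or inputs with no random part. Example \ref{ex3} shows that the exceptional set of pairs $(z_*,u)$ cannot be dropped, even for $T=O(\log n)$.
\end{remark}

\section{Extension}

The centering $\hat z_n$ depends on the truth, and both least squares and the projection step are global optimization problems. We now give an estimator that can replace $\hat z_n$ and needs no global search beyond the first block. It lengthens the horizon one block at a time, as in the quasi-static method of \citet{pires}. In place of a Gauss--Newton step it uses a step of high order, which follows the curved set of solutions.

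Let $\mu_t(z)$ and $Y^t$ be the parts of $\mu(z)$ and $Y$ that belong to the first $t$ blocks. Let $z^{(1)}$ minimize $\|Y^1-\mu_1(z)\|$ over a grid in $\Z$ of mesh $1/n$. For $t=1,\dots,T$, put $D_t=D\mu_t(z^{(t)})$, and find the formal power series $\varphi(s)$ with $\varphi(0)=z^{(t)}$ and
\begin{equation}\label{step}
D_t^{\top}\mu_t(\varphi(s))=D_t^{\top}\{(1-s)\mu_t(z^{(t)})+sY^t\}.
\end{equation}
Let $z^{(t+1)}$ be the value at $s=1$ of its Taylor polynomial of degree $n$. The procedure stops with an arbitrary output if some $D_t$ is rank deficient or an iterate leaves $\Z$. Otherwise the output is
\[
\tilde z_n=z^{(T+1)},\qquad \tilde\Sigma_n=\sigma^2\{D\mu(\tilde z_n)^{\top}D\mu(\tilde z_n)\}^{-1}.
\]

\begin{theorem}\label{thm4}
Under the conditions of Theorem \ref{thm3}, for almost every $(z_*,u)$ we have $a^{\top}(\tilde z_n-\hat z_n)=o_{P_*}(\sqrt{v_n})$ and
\[
\left\|\Pi(a^{\top}z\in\cdot\mid Y)-N(a^{\top}\tilde z_n,a^{\top}\tilde\Sigma_na)\right\|_{TV}=o_{P_*}(1).
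\]
The procedure uses $O(n^C)$ arithmetic operations and evaluations of Taylor coefficients, of order at most $n$, of the one-block maps $\Phi$ and $H$.
\end{theorem}

\begin{remark}
Operations are counted in exact real arithmetic. The theorem shows that the local optima of the likelihood are not an obstacle in principle. It is not meant as a practical recommendation.
\end{remark}

\section{Examples}

\begin{example}
Consider the Duffing oscillator \eqref{duffing} with $\theta_1,\theta_3>0$ on $\Theta$ and $h(y,y')=y$. Let the input take $r$ values from $[-1,1]$ on equal pieces of each block.

For small $\alpha>0$, the function $y'^2/2+\theta_2y^2/2+\theta_3y^4/4+\alpha yy'$ decreases along solutions outside a ball that does not depend on $\theta$ or $r$. This gives (A1). The derivative of the final state with respect to the last two input values has determinant $\pm r^{-3}(1+O(1/r))$, which gives (A2) for large $r$.

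For (A3), suppose that two pairs $(x,\theta)$ give the same $y$ on a block where the input has a jump. They have the same initial state, and the difference $\alpha$ of the parameters satisfies $\alpha_1y'+\alpha_2y+\alpha_3y^3=0$. Since $y'$ is not differentiable at the jump, $\alpha_1=0$. Since $y$ is not constant, $\alpha_2=\alpha_3=0$. Hence all our theorems apply, whether or not the response is chaotic.
\end{example}

\begin{example}
The variance $v_n$ need not be of order $1/n$. Identify $\R^2$ with $\C$ and observe the whole state of
\[
x'=(1-|x|^2)x+\{u^{1}+\mathrm i(\theta+u^{2})\}x,\qquad |u^1|,|u^2|\le1/2 ,
\]
with the input constant on blocks. Conditions (A1)--(A3) hold with $K=\{1/2\le|x|\le2\}$. The derivatives of $x(t)$ with respect to $\theta$ and the initial phase are $\mathrm itx(t)$ and $\mathrm ix(t)$. The derivative with respect to the initial modulus is orthogonal to both. The variance for $\theta$ is therefore $\sigma^2/\min_{t_0}\sum_t|x(t)|^2(t-t_0)^2$, where the sum runs over the observation times. This is of order $1/(nT^2)$.
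\end{example}

\begin{example}\label{ex3}
Observe, with normal errors, the scalar solution of
\[
x'=-x^3+u^1x+u^2\theta+u^3s\theta^2+u^4,\qquad U=[-1,1]^4,\quad \Z=[-1,1]^2 .
\]
Condition (A1) holds with $K=[-2,2]$, (A2) holds because of $u^4$, and (A3) holds because $\theta$ is identified when $u^2\ne0$. Let $z_*=0$ and $l=\lceil\log m\rceil$. Apply the input $(0,1,0,0)$ for one block, $(-1,0,0,0)$ for $2l$ blocks, $(0,0,1,0)$ for one block and $(1,0,0,0)$ for $l$ blocks. Then $T=O(\log n)$ and the true solution is zero.

The term in $\theta^2$ is absent from the linearization at $z_*$. The linearized solutions are spanned by $1$ and $s$ on the first block and have bounded $L^2[0,T]$ norm. So the variance $v_n$ for $\theta$ is of order $1/m$.

Now let $|\theta|\ge m^{-2/3}$. After the contracting blocks $|x|\le2m^{-2}$, and one block later $x\ge\theta^2/4$. On the last block, $x\ge c\min(1,m\theta^2)\ge cm^{-1/3}$. The mean of the last $m$ observations thus tests all these alternatives with error probabilities at most $\exp(-cm^{1/3})$. The set $\{\|\mu(z)\|\le1\}$ contains the ball of radius $m^{-2}$ for large $m$, so it has prior mass at least $cm^{-4}$. By the usual testing argument \citep[Chapter 8]{gv}, the posterior concentrates on $|\theta|<m^{-2/3}=o(\sqrt{v_n})$. The left side of \eqref{bvm} for $Az=\theta$ therefore tends to one in probability.
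\end{example}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Throughout, $L$ is large. Write $\omega=(z,u_0,\dots,u_{L-1})$ for the random pair, with $z=(\theta,x_0)$ and $x_j=x_j(z)$.

\emph{Step 1: a nondegenerate event.}
Let $V_0,\dots,V_{L-1}$ be auxiliary $r\times d$ matrices with independent uniform entries in $[-1,1]$, independent of $\omega$. Put $M_j=D_v\Phi(x_j,u_j,\theta)V_j$. Let $\Omega(\tau)$ be the event that $\dist(z,\partial\Z)\ge\tau$ and that, for all $j<L$,
\[
\dist(u_j,\partial U_j)\ge\tau,\qquad p_j(u_j)\ge\tau,\qquad|\det M_j|\ge\tau .
\]
The pair $(u_j,V_j)$ is independent of $(x_j,\theta)$ and has density at most $C\Lambda$. By Lemma \ref{lem1}(a), $P(\Omega(\tau)^c)\le CL\Lambda\tau^c$. Fix $\tau=L^{-C}$ so that this is at most $L^{-5}$.

\emph{Step 2: moving all states independently.}
Let $N=p+d(L+1)$ and $\zeta=(\zeta_\theta,\zeta_0,\dots,\zeta_L)\in\C^N$. On $\Omega(\tau/2)$ we have $\|M_j\|\le C$ and $\|M_j^{-1}\|\le C/\tau$, and the second derivatives of $\Phi$ are bounded. By the implicit function theorem, for $\|\zeta\|_\infty\le c\tau^2$ the equation
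\begin{equation}\label{G}
\Phi(x_j+\zeta_j,\ u_j+V_jG_j,\ \theta+\zeta_\theta)=x_{j+1}+\zeta_{j+1}
\end{equation}
has a unique solution $G_j=G_j(\zeta)\in\C^d$ in a ball of radius $c'\tau$, for a suitable constant $c'$. It is holomorphic, $\|G_j(\zeta)\|\le C\|\zeta\|_\infty/\tau$, and
\begin{equation}\label{dG}
dG_j=(D_v\Phi\,V_j)^{-1}(d\zeta_{j+1}-D_x\Phi\,d\zeta_j-D_\theta\Phi\,d\zeta_\theta).
\end{equation}
Here the derivatives are taken at the point shown in \eqref{G}, where $\|(D_v\Phi\,V_j)^{-1}\|\le C/\tau$ still holds.

Let $\rho=\tau^2L^{-3}$. For $\zeta\in[-\rho,\rho]^N$, define $S_\zeta\omega$ by replacing $z$ with $z+(\zeta_\theta,\zeta_0)$ and each $u_j$ with $u_j+V_jG_j(\zeta)$. The path of $S_\zeta\omega$ is the path of $\omega$ plus $\zeta$. The map $S_{-\zeta}$ sends $\Omega(\tau)$ into $\Omega(\tau/2)$, and $S_\zeta S_{-\zeta}\omega=\omega$ by uniqueness in \eqref{G}.

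For fixed $V$ and $\zeta$, the Jacobian matrix of $S_\zeta$ is block triangular in the order $z,u_0,u_1,\dots$. Its diagonal blocks are the identity and $I+V_j\,\partial G_j/\partial u_j$. Differentiate \eqref{G} in $u_j$, recalling that $x_{j+1}=\Phi(x_j,u_j,\theta)$. This shows that $\partial G_j/\partial u_j$ is $(D_v\Phi\,V_j)^{-1}$ times the difference of two values of $D_v\Phi$ at points $O(\rho/\tau)$ apart. So it is $O(\rho/\tau^2)$, and the Jacobian determinant is $1+O(L\rho/\tau^2)$. Each $p_j(u_j)$ changes by a factor $1+O(\Lambda\rho/\tau^2)$, so the density of $\omega$ changes by a factor $1+O(1/L)$.

The change of variables $\omega\mapsto S_{-\zeta}\omega$ now gives, for every measurable $\chi=\chi(\omega,V)\ge0$,
\[
\E[\chi(\omega);\Omega(\tau)]\le2\,\E[\chi(S_\zeta\omega);\Omega(\tau/2)].
\]
Averaging over $\zeta$, we obtain
\begin{equation}\label{avg}
\E[\chi;\Omega(\tau)]\le2\sup_{(\omega,V)\in\Omega(\tau/2)}\ (2\rho)^{-N}\int_{[-\rho,\rho]^N}\chi(S_\zeta\omega)\,d\zeta .
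\end{equation}

\emph{Step 3: stability of the tangent spaces.}
Fix $(\omega,V)\in\Omega(\tau/2)$. List the coordinates of $G_0,\dots,G_{L-1}$ in order as $g_1,\dots,g_{dL}$, and let $\p_k=dg_1\wedge\dots\wedge dg_k$. Write $dz_1,\dots,dz_q$ for the differentials of the coordinates of $(\zeta_\theta,\zeta_0)$. Consider the forms
\begin{equation}\label{forms}
\p_k,\qquad\p_{dT}\wedge a^{\top}dz,\qquad\p_{dT}\wedge dz_1\wedge\dots\wedge dz_q ,
\end{equation}
where $k\le dL$, $T\le L$ and $a^{\top}$ is a row of $A$. There are at most $CL$ of them, and they are holomorphic on $\|\zeta\|_\infty<4\rho$.

The norm of a wedge product of covectors is the product of the distances of each covector from the span of its predecessors. Place the factors involving $dz$ first. By \eqref{dG}, each distance is at most $C/\tau$. For a lower bound, project a row of $dG_j$ on the $\zeta_{j+1}$ coordinates. This annihilates $dz$ and all rows of $dG_i$ with $i<j$. The distance is therefore at least the smallest singular value of $(D_v\Phi\,V_j)^{-1}$, which is at least $c$. Hence each form $\p$ in \eqref{forms} satisfies $e^{-L^2}\le\|\p\|\le e^{L^2}$ on the whole complex polydisc.

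Apply Lemma \ref{lem2} to each form with $D=L^2$ and $\alpha=L^{-5}$. Outside a set of $\zeta\in[-\rho,\rho]^N$ of relative volume $CL^{-4}$, all the forms satisfy
\begin{equation}\label{stab}
\|\p(\zeta+v)-\p(\zeta)\|\le9\,\frac{\|v\|}{\delta_1}\,\|\p(\zeta)\|\qquad(v\in\C^N,\ \|v\|\le\delta_1),
\end{equation}
where $\delta_1=\rho/(50N^2L^9)\ge L^{-C}$.

By uniqueness in \eqref{G}, the functions $G_j$ constructed at $S_\zeta\omega$ are $v\mapsto G_j(\zeta+v)-G_j(\zeta)$. So the forms constructed at $S_\zeta\omega$ are translates of those constructed at $\omega$. Let $\chi$ be the indicator that $\Omega(\tau)$ holds and \eqref{stab} fails at $\zeta=0$ for some form. Then \eqref{avg} gives $\E\chi\le CL^{-4}$.

\emph{Step 4: identifiability along the path.}
Put $k_\eta(x,\theta)=\Leb\{v\in U:\kappa(x,v,\theta)<\eta\}$. By Lemma \ref{lem1}(b), its integral over $K\times\Theta$ is at most $C\eta^c$. The map $S_\zeta$ translates $(x_j,\theta)$ by $(\zeta_j,\zeta_\theta)$, and the translated point is in $K\times\Theta$ by (A1). Using \eqref{avg} with $\chi=k_\eta(x_j,\theta)$,
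\[
P\{\kappa(x_j,u_j,\theta)<\eta\}\le\Lambda\,\E k_\eta(x_j,\theta)\le C\Lambda(\rho^{-q}\eta^c+L^{-5}).
\]
For a suitable $\eta=L^{-C}$, the sum over $j<L$ is at most $CL^{-3}$.

\emph{Step 5: conclusion.}
With probability at least $1-L^{-2}$, the event $\Omega(\tau)$ holds, \eqref{stab} holds at $\zeta=0$, and $\kappa\ge\eta$ along the path. By Fubini's theorem we can fix a value of $V$ for which this remains true. This defines $E_L$.

Fix $T\le L$. The functions $g_1,\dots,g_{dT}$ depend only on $(\zeta_\theta,\zeta_0,\dots,\zeta_T)$. By \eqref{G}, their common zeros near the origin are exactly the differences between paths of length $T$ and the true path. By \eqref{stab}, the forms in \eqref{forms} for this horizon are stable in the sense of Lemma \ref{lem3}, with $M=dT$ and $r_0=\delta_1/(144dL)$. Choose $\delta=L^{-C_0}$ smaller than $r_0/4$, $\tau/2$ and $\eta$. Then (i) holds, and Lemma \ref{lem3} gives (ii) and (iii), once we identify the common kernel with $\C^q$ through a real orthonormal basis. For real $w$, the conjugate of $\Xi(w)$ is a nearby path with the same coordinate $w$. It therefore equals $\Xi(w)$, so $\Xi(w)$ is real.
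\end{proof}

\medskip
For the remaining proofs we normalize the data. Put $f=\mu/\sqrt m$, $\nu=\sigma/\sqrt m$ and $e=\varepsilon/\sigma$, so that $Y/\sqrt m=f(z_*)+\nu e$. The working log likelihood ratio is
\[
\ell_e(z)=\nu^{-1}e^{\top}\{f(z)-f(z_*)\}-\frac{\|f(z)-f(z_*)\|^2}{2\nu^2}.
\]
Let $\Delta(z)=\|\xi_T(z)-\xi_T(z_*)\|$. The $j$th block of $f(z)$ is $H_j(x_j(z),\theta)$, where
\[
H_j(x,\theta)=m^{-1/2}\big(H(i/m;x,u_j,\theta)\big)_{0\le i<m}.
\]
Fix a compact complex neighborhood $\mathcal N$ of $K\times\Theta$ inside the domain on which the $H_j$ are uniformly bounded and holomorphic. Call a vector $e$ with blocks $e_j$ \emph{moderate} if $|e_j^{\top}H_j|\le L^2$ on $\mathcal N$ for all $j<T$.

If $e$ has mean zero and covariance at most $2I$, then $\E|e_j^{\top}H_j|^2\le C$ at each point of that domain. The mean value inequality for holomorphic functions gives $\E\sup_{\mathcal N}|e_j^{\top}H_j|^2\le C$. Hence, for $T\le L$,
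\begin{equation}\label{moderate}
P\Big\{\max_{j<T}\sup_{\mathcal N}|e_j^{\top}H_j|>L^2/2\Big\}\le CL^{-3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $L=\lfloor n^{2\gamma}\rfloor$ and $\mathcal E_n=E_L$. The last assertion of the theorem follows from the Borel--Cantelli lemma, since $\sum L^{-2}<\infty$. Let $B=L^{C_1}$, $\sy$ and $Q$ be as in Lemma \ref{lem4}. Since $m\ge n^{1-\gamma}$, we can fix $\gamma$ so small that, for large $n$,
\[
m\ge B,\qquad \nu\le B^{-20},\qquad\log(1/\nu)\le B .
\]
By \eqref{moderate}, it is enough to prove \eqref{bvm} when $e$ is moderate. Put $\hat\beta=Q^{\top}e$, so that $\|\hat\beta\|\le B$, and let $\mathcal B=\{\beta\in\R^q:\|\beta\|\le B^5\}$.

We first find the posterior of the local coordinate $\beta$, defined by $z=\sy(\nu\beta)$. By Lemma \ref{lem4}(b),(c), its prior density on $\mathcal B$ is
\[
\pi(z_*)\,\nu^q|\det D\sy(0)|\,\{1+O(B^{-14})\}\ge e^{-CB}.
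\]
By Lemma \ref{lem4}(e), $\ell_e(\sy(\nu\beta))=\{\|\hat\beta\|^2-\|\beta-\hat\beta\|^2\}/2+O(B^{-4})$ on $\mathcal B$. Integrating over $\|\beta-\hat\beta\|\le1$ gives $\int_\Z e^{\ell_e}\pi\ge e^{-CB}$. Outside $\sy(\nu\mathcal B)$ we have $\ell_e\le-B^7/2$, so that region has posterior mass at most $\exp(CB-B^7/2)$. Thus the posterior is within $O(B^{-4})$ in total variation of the law of $\sy(\nu\beta)$, where $\beta$ has the distribution $N(\hat\beta,I)$ conditioned on $\mathcal B$. The conditioning removes a probability that is $O(B^{-4})$.

Next we pass to $Az$. Since $\dot\mu\,D\sy(0)=\sqrt m\,Q$, the matrix $\Sigma_n$ exists, and
\begin{equation}\label{center}
\Sigma_n=\nu^2D\sy(0)D\sy(0)^{\top},\qquad\hat z_n=z_*+\nu D\sy(0)\hat\beta .
\end{equation}
Let $S$ be the diagonal matrix of the norms of the rows of $A\,D\sy(0)$, and let $\Gamma$ be the correlation matrix of $A\Sigma_nA^{\top}$. Then $W=\nu S\Gamma^{1/2}$ satisfies $WW^{\top}=A\Sigma_nA^{\top}$. Define
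\[
\Psi(\beta)=W^{-1}A\{\sy(\nu\beta)-z_*\},\qquad \mathsf O=D\Psi(0)=\Gamma^{-1/2}S^{-1}A\,D\sy(0).
\]
The rows of $\mathsf O$ are orthonormal, and $W\mathsf O\hat\beta=A(\hat z_n-z_*)$. The relative bounds in Lemma \ref{lem4}(c) give, on $\mathcal B$,
\begin{equation}\label{Psi}
\|D\Psi(\beta)-\mathsf O\|\le C\lambda_n^{-1/2}B^{-14},\qquad
\|\Psi(\beta)-\mathsf O\beta\|\le C\lambda_n^{-1/2}B^{-9}.
\end{equation}

We may assume $\lambda_n^{-1/2}\le L$, since otherwise \eqref{bvm} is trivial. By \eqref{Psi}, the map $\beta\mapsto\beta'=\beta+\mathsf O^{\top}\{\Psi(\beta)-\mathsf O\beta\}$ is injective on the convex set $\mathcal B$. Its Jacobian determinant, and the ratio of the $N(\hat\beta,I)$ densities at $\beta'$ and $\beta$, are both $1+O(\lambda_n^{-1/2}B^{-4})$. So the law of $\beta'$ is within $O(\lambda_n^{-1/2}B^{-4})$ of $N(\hat\beta,I)$. Since $\Psi(\beta)=\mathsf O\beta'$, the law of $\Psi(\beta)$ is equally close to $N(\mathsf O\hat\beta,I)$. Multiplying by $W$ and adding $Az_*$ proves \eqref{bvm}.
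\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We keep the notation of the preceding proof. Now $\lambda_n=1$, $W=\sqrt{v_n}$, and $\mathsf O$ is a unit row vector.

(a) By \eqref{center}, $v_n^{-1/2}a^{\top}(\hat z_n-z_*)=(Q\mathsf O^{\top})^{\top}e$. The vector $Q\mathsf O^{\top}$ has norm one and entries $O(B/\sqrt m)=o(1)$, so Lindeberg's theorem applies.

Let $e$ be any moderate vector and let $\bar z$ maximize $\ell_e$. Compare $\bar z$ with $\sy(\nu Q^{\top}e)$ in Lemma \ref{lem4}(e). This gives $\bar z=\sy(\nu\bar\beta)$ with $\|\bar\beta-Q^{\top}e\|=O(B^{-2})$. By \eqref{Psi},
\begin{equation}\label{ls}
v_n^{-1/2}a^{\top}(\bar z-z_*)=\mathsf OQ^{\top}e+O(B^{-2}).
\end{equation}
This proves the assertion about least squares.

(b) A draw from the spline posterior is $\tilde\mu=\sP(Y+\sigma e^*)$, where $e^*$ is standard normal and independent of $Y$. Thus $\tilde\mu/\sqrt m=f(z_*)+\nu\tilde e$ with
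\[
\tilde e=\sP(e+e^*)-\nu^{-1}(I-\sP)f(z_*),
\]
and a draw from $\Pi^*$ is a maximizer of $\ell_{\tilde e}$.

The matrix $\sP$ is block diagonal. A Lipschitz function is within $O(1/k_n)$ of a spline \citep[Chapter XII]{deboor}, so the part of $H_j$ orthogonal to the splines has norm $O(1/k_n)$ on $\mathcal N$. The second term of $\tilde e$ therefore contributes $O(\nu^{-1}k_n^{-2})=O(m^{-1/6})$ to $\tilde e_j^{\top}H_j$. By \eqref{moderate}, $\tilde e$ is moderate with probability tending to one.

The same approximation, with Cauchy's estimates and $\|J^{-1}\|\le B$ from Lemma \ref{lem4}, gives $\|(I-\sP)Q\|\le CB^2/k_n$ and $\|(I-\sP)f(z_*)\|\le CB/k_n$. Since $m\ge\sigma^2B^{40}$,
\[
Q^{\top}\tilde e=Q^{\top}(e+e^*)+O_P(B^2/k_n)+O(B^3m^{-1/6})=\hat\beta+Q^{\top}e^*+o_P(1).
\]
By \eqref{ls}, a draw $z$ from $\Pi^*$ satisfies $v_n^{-1/2}a^{\top}(z-\hat z_n)=\mathsf OQ^{\top}e^*+o_P(1)$. The leading term is $N(0,1)$ and is independent of $Y$. This proves (b).

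(c) For normal errors, $\ell_e$ is the true log likelihood ratio and $\hat\beta\sim N(0,I)$. By Lemma \ref{lem4}(e), the experiments indexed by $\beta$ converge to the normal shift experiment. After a rotation of $\beta$, \eqref{Psi} shows that $v_n^{-1/2}a^{\top}(\sy(\nu\beta)-z_*)$ converges to the first coordinate of $\beta$. Also $\|\mu(\sy(\nu\beta))-\mu(z_*)\|\to\sigma\|\beta\|$. The local asymptotic minimax theorem \citep[Theorem 8.11]{vdv} gives (c).

The statement about credible intervals follows from (a), (b) and Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose that $e$ is moderate. Lemma \ref{lem4} then applies at every horizon $t\le T$, with the same $B$ and $\nu$. We mark the horizon by a subscript where needed, and prove by induction that $z^{(t)}\in\Z$ and $\Delta_t(z^{(t)})<B^4\nu$.

Some grid point has $\Delta_1\le C/n$, and $\ell_e\ge-1$ there by Lemma \ref{lem4}(d). The best grid point therefore has $\Delta_1<B^4\nu$, by Lemma \ref{lem4}(e).

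Assume the claim for $t$. Then $z^{(t)}=\sy(b_0)$ with $\|b_0\|\le B^5\nu$. Put $Q_0=Q+DR(b_0)=m^{-1/2}D_t\,D\sy(b_0)$. The matrix $D\sy(b_0)$ is invertible, and $Q_0$ has full rank. With $\varphi(s)=\sy(b(s))$, equation \eqref{step} becomes
\[
\mathcal F(b(s))=(1-s)\mathcal F(b_0)+s\nu Q_0^{\top}e,\qquad\text{where }\mathcal F(b)=Q_0^{\top}\{Qb+R(b)\}.
\]
By Lemma \ref{lem4}(a), $\|D\mathcal F-I\|\le3/B$ on the complex ball $\|b\|\le B^{-2}$, and $Q_0^{\top}e=Q^{\top}e+O(B^6\nu)$. The right side of the equation is $O(B^5\nu)$ for $|s|\le2$. So there is a holomorphic solution $b(s)=O(B^5\nu)$ on that disc, with $b(0)=b_0$. For $b=O(B^5\nu)$ we have $\mathcal F(b)=b+O(B^{11}\nu^2)$. Hence $b(1)=\nu\{Q^{\top}e+O(B^{-9})\}$.

The function $\varphi$ is bounded on $|s|\le2$, so truncating its series at degree $n$ changes $\varphi(1)$ by $O(2^{-n})$. The result stays in $\Z$ by Theorem \ref{thm1}(i). Its path changes by at most $e^{CL}2^{-n}$, which is smaller than any power of $1/n$. By Lemma \ref{lem4}(b),
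\begin{equation}\label{iter}
z^{(t+1)}=\sy_t(\nu\beta),\qquad\beta=Q_t^{\top}e+O(B^{-9}).
\end{equation}
It follows that $\Delta_{t+1}(z^{(t+1)})\le C\Delta_t(z^{(t+1)})\le CB^2\nu$. This completes the induction.

At $t=T$, \eqref{iter} and \eqref{Psi} give $a^{\top}(\tilde z_n-\hat z_n)=O(B^{-9}\sqrt{v_n})$. With $b=\nu\beta$ we have
\[
a^{\top}\tilde\Sigma_na=\nu^2a^{\top}D\sy(b)\big[\{Q+DR(b)\}^{\top}\{Q+DR(b)\}\big]^{-1}D\sy(b)^{\top}a .
\]
This is $v_n(1+o(1))$ by Lemma \ref{lem4}(a),(c). The total variation statement now follows from Theorem \ref{thm2}.

It remains to count operations. The grid has $O(n^q)$ points. Each map $\Phi(\cdot,u_j,\cdot)$ and $H(i/m;\cdot,u_j,\cdot)$ has $O(n^q)$ Taylor coefficients of order at most $n$. The coefficients of $\mu_t(\varphi(s))$ are obtained by composing $O(n)$ truncated power series. Each new coefficient of $\varphi$ solves a $q\times q$ linear system with matrix $D_t^{\top}D_t$. The total cost is polynomial in $n$.
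\end{proof}

\section{Appendix}

The first lemma turns the qualitative conditions (A2) and (A3) into polynomial bounds. We use three standard facts about globally subanalytic sets and functions \citep{vdd,yomdin}.
\begin{itemize}
\item They include semialgebraic sets and the restrictions of analytic functions to compact semialgebraic sets, and they are closed under first-order definitions.
\item Such a function $\varrho$ of one variable with $\varrho(0+)=0$ satisfies $|\varrho(\tau)|\le C\tau^c$ for small $\tau>0$.
\item In such a family of subsets of a box in $\R^l$, each of dimension less than $l$, the $\varrho$-neighborhoods have volume at most $C\varrho$ for $\varrho\le1$, uniformly over the family.
\end{itemize}

\begin{lemma}\label{lem1}
Under (A1)--(A3), for $0<\tau\le1$:
\begin{itemize}
\item[(a)] $\Leb\{(v,V)\in U\times[-1,1]^{r\times d}:|\det(D_v\Phi(x,v,\theta)V)|<\tau\}\le C\tau^c$ for all $(x,\theta)\in K\times\Theta$;
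\item[(b)] $\Leb\{(x,v,\theta)\in K\times U\times\Theta:\kappa(x,v,\theta)<\tau\}\le C\tau^c$.
\end{itemize}
\end{lemma}

\begin{proof}
Both families of sets are globally subanalytic. In (b) this holds because the square of the numerator in \eqref{kappa} is analytic. Let $\varrho(\tau)$ be the supremum of the radii of balls contained in a set of the family at level $\tau$. Each point of such a set is within $\varrho(\tau)$ of its boundary, so the set has volume at most $C\varrho(\tau)$. It is therefore enough to show that $\varrho(0+)=0$. Suppose not.

In case (a), compactness gives a point $(x,\theta)$ and a ball on which $\det(D_v\Phi\,V)$ vanishes. Being analytic in $(v,V)$, it vanishes identically. This contradicts (A2).

In case (b), compactness gives a ball on which $\kappa=0$. At almost every point of this ball, (A3) forces a minimizing sequence in \eqref{kappa} to converge to $(x,\theta)$. The derivative of $H$ in $(x,\theta)$, as a map into $L^2[0,1]$, then has a nontrivial kernel. By continuity this holds on the whole ball. On a smaller ball the rank is constant, so the kernel contains a smooth vector field without zeros. The function $H$ is constant along the integral curves of this field, and so is $v$. This contradicts (A3).
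\end{proof}

The next lemma is where exponential bounds become polynomial ones.

\begin{lemma}\label{lem2}
Let $\p$ be a holomorphic map from $\{\zeta\in\C^N:\|\zeta\|_\infty<4\rho\}$ to a finite-dimensional Hermitian space, with $e^{-D}\le\|\p\|\le e^D$ for some $D\ge1$. Let $0<\alpha<1$ and $\delta_1=\alpha\rho/(50N^2D^2)$. For all $\zeta\in[-\rho,\rho]^N$ outside a set of relative volume at most $\alpha$,
\[
\|\p(\zeta+v)-\p(\zeta)\|\le9\,\frac{\|v\|_\infty}{\delta_1}\,\|\p(\zeta)\|\qquad(v\in\C^N,\ \|v\|_\infty\le\delta_1).
\]
\end{lemma}

\begin{proof}
The function $\psi=\log\|\p\|$ is smooth, subharmonic in each variable, and bounded by $D$ in absolute value. First fix all variables but one, at any complex values in the polydisc. Let $\mathfrak m$ be the Riesz measure of $\psi$ in the remaining variable. Jensen's formula states that
\[
\frac1{2\pi}\int_0^{2\pi}\psi(x+se^{\mathrm i\phi})\,d\phi-\psi(x)=\int\log^+\frac{s}{|x-y|}\,d\mathfrak m(y).
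\]
With $x=0$ and $s=3\rho$, it gives $\mathfrak m(|y|\le2\rho)\le2D/\log(3/2)\le5D$. Also $\int_\R\log^+(s/|x-y|)\,dx\le2s$ for every $y\in\C$. So for $s\le\rho$, the left side of Jensen's formula has mean at most $5Ds/\rho$ over $x\in[-\rho,\rho]$.

Let $\bar\psi(\zeta)$ be the mean of $\psi$ over the torus $\{(\zeta_k+se^{\mathrm i\phi_k})_{k\le N}\}$. Then $\bar\psi\ge\psi$. Passing from $\psi$ to $\bar\psi$ one variable at a time shows that $\bar\psi-\psi$ has mean at most $5NDs/\rho$ over the real cube. Take $s=\alpha\rho/(5ND)$. By Markov's inequality, $\bar\psi(\zeta)\le\psi(\zeta)+1$ outside a set of relative volume $\alpha$.

Fix such a $\zeta$, and let $\|v\|_\infty\le\delta_1=s/(10ND)$. By subharmonicity, $\psi(\zeta+v)$ is at most the mean of $\psi$ over the torus weighted by a product of $N$ Poisson kernels. The logarithm of each kernel is at most $3\delta_1/s$ in absolute value, so the product is within $1/D$ of one. Hence $\psi(\zeta+v)\le\bar\psi(\zeta)+1\le\psi(\zeta)+2$. It follows that $\|\p(\zeta+v)-\p(\zeta)\|\le(e^2+1)\|\p(\zeta)\|\le9\|\p(\zeta)\|$. The Schwarz lemma completes the proof.
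\end{proof}

The third lemma shows that stable tangent spaces force a single sheet. We impose the equations one at a time, and no lower bound on their Jacobian is needed.

\begin{lemma}\label{lem3}
Let $g_1,\dots,g_M$ be holomorphic on $\{v\in\C^N:\|v\|<r_0\}$ and vanish at $0$, where $M<N$. Put $\p_k=dg_1\wedge\dots\wedge dg_k$. Call a form $\p$ \emph{stable} if $\p(0)\ne0$ and
\[
\|\p(v)-\p(0)\|\le\frac{\|v\|}{16Mr_0}\,\|\p(0)\|\qquad(\|v\|<r_0).
\]
Suppose that $\p_1,\dots,\p_M$ are stable, and let $E$ be the common kernel of the $dg_k(0)$. Then there is a holomorphic map $\Xi$ on $\{w\in E:\|w\|<r_0/2\}$ such that $D\Xi(0)$ is the inclusion of $E$, the orthogonal projection of $\Xi(w)$ on $E$ is $w$, and $\|\Xi(w)\|\le2\|w\|$. Its image consists of common zeros of the $g_k$ and contains every common zero of norm less than $r_0/2$.

If $f$ is holomorphic and $\p_M\wedge df$ is stable, then $d(f\circ\Xi)(w)$ differs from its value at $0$ by a relative amount at most $\|w\|/r_0$. The same holds for $\det D(f\circ\Xi)$ if $f=(f_1,\dots,f_{N-M})$ and $\p_M\wedge df_1\wedge\dots\wedge df_{N-M}$ is stable.
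\end{lemma}

\begin{proof}
Put $\epsilon=1/(4M)$ and $r_k=r_0(1+2\epsilon)^{-k}$, so that $r_M>r_0/2$. Let $E_k$ be the common kernel of $dg_1(0),\dots,dg_k(0)$. We construct by induction a holomorphic map $\Xi_k$ on the ball of radius $r_k$ in $E_k$ with three properties:
\begin{itemize}
\item $\Xi_k(w)$ projects to $w$, and $\|\Xi_k(w)\|\le(1+2\epsilon)^k\|w\|$;
\item its image consists of common zeros of $g_1,\dots,g_k$;
\item its image contains all such zeros of norm less than $r_k$.
\end{itemize}
The first two imply that $D\Xi_k(0)$ is the inclusion. We start from the identity map $\Xi_0$, with $\p_0=1$.

Suppose that $\Xi_k$ is given. Use unitary coordinates $(y,w)$ on $E_k^\perp\times E_k$. Write $[\,\cdot\,]_y$ and $[\,\cdot\,]_{y,w_i}$ for the coefficients of $dy_1\wedge\dots\wedge dy_k$ and of $dy_1\wedge\dots\wedge dy_k\wedge dw_i$. For holomorphic $f$, implicit differentiation and Cramer's rule give
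\begin{equation}\label{cramer}
\frac{\partial(f\circ\Xi_k)}{\partial w_i}(w)=\frac{[\p_k\wedge df]_{y,w_i}}{[\p_k]_y}\,(\Xi_k(w)).
\end{equation}
At the origin, $\p_k$ is a multiple of $dy_1\wedge\dots\wedge dy_k$. So the denominator there has modulus $\|\p_k(0)\|$, and the vector of numerators has norm $\|(\p_k\wedge df)(0)\|$. If a vector and a nonzero scalar each change by a relative amount at most $t\le1/2$, their quotient changes by a relative amount at most $4t$. Hence, when $\p_k\wedge df$ is stable,
\begin{equation}\label{rel}
\|d(f\circ\Xi_k)(w)-d(f\circ\Xi_k)(0)\|\le\epsilon\,\frac{\|\Xi_k(w)\|}{r_0}\,\|d(f\circ\Xi_k)(0)\|.
\end{equation}

Apply this to $f=g_{k+1}$. Let $e_0$ be a unit vector of $E_k$ orthogonal to $E_{k+1}$. Let $\tilde g$ be $g_{k+1}\circ\Xi_k$, rescaled so that $d\tilde g(0)e_0=1$. Then $d\tilde g(0)$ has norm one and kernel $E_{k+1}$, and $\|d\tilde g-d\tilde g(0)\|\le\epsilon$.

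Fix $w\in E_{k+1}$ with $\|w\|<r_{k+1}$. On the disc $\{s:\|w+se_0\|<r_k\}$, the map $s\mapsto s-\tilde g(w+se_0)$ is $\epsilon$-Lipschitz, and its value at $0$ has modulus at most $\epsilon\|w\|$. It maps $\{|s|\le2\epsilon\|w\|\}$ into itself. So it has a fixed point $s(w)$ there, which is unique in the whole disc and is holomorphic in $w$ by the implicit function theorem. Put $\Xi_{k+1}(w)=\Xi_k(w+s(w)e_0)$. The first two properties are immediate. A common zero of $g_1,\dots,g_{k+1}$ of norm less than $r_{k+1}$ has the form $\Xi_k(w+se_0)$ with $\|w\|<r_{k+1}$. Then $s=s(w)$ by uniqueness, which gives the third property.

Take $\Xi=\Xi_M$. The assertion about $d(f\circ\Xi)$ follows from \eqref{rel}. For the determinant, the Schur complement formula replaces \eqref{cramer}: $\det D(f\circ\Xi)$ is the only coefficient of $\p_M\wedge df_1\wedge\dots\wedge df_{N-M}$ divided by $[\p_M]_y$. The same estimate for quotients applies.
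\end{proof}

The last lemma translates Theorem \ref{thm1} into an expansion of the likelihood. It uses the notation introduced before \eqref{moderate}.

\begin{lemma}\label{lem4}
There is a constant $C_1\ge1$ such that the following holds with $B=L^{C_1}$, for large $L$, $(z_*,u)\in E_L$, $T\le L$ and $m\ge B$. There is a real matrix $J$ with $\|J\|,\|J^{-1}\|\le B$ such that $\sy(b)=\sz(J^{-1}b)$ is holomorphic on $\|b\|<1/B$, maps real points into $\Z$, and satisfies
\[
f(\sy(b))=f(z_*)+Qb+R(b),\qquad Q^{\top}Q=I,\quad R(0)=0 .
\]
Moreover, for every moderate $e$:
\begin{itemize}
\item[(a)] The entries of $Q$ are at most $B/\sqrt m$ in absolute value, $\|Q^{\top}e\|\le B$, and $\|DR(b)\|+\|e^{\top}DR(b)\|\le B\|b\|$.
\item[(b)] The coordinate $b$ is a $B$-Lipschitz affine function of the path of $\sy(b)$, and $\Delta(\sy(b))\le B\|b\|$. Every $z\in\Z$ with $\Delta(z)<B^{-2}$ equals $\sy(b)$ for a real $b$.
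\item[(c)] We have $|\det D\sy(0)|\ge e^{-B}$. The quantities $\det D\sy(b)$ and $a^{\top}D\sy(b)$, for rows $a^{\top}$ of $A$, differ from their values at $0$ by a relative amount at most $B\|b\|$.
\item[(d)] For all $z\in\Z$, with $t=\Delta(z)/\nu$, we have $-Bt-B^2t^2\le\ell_e(z)\le Bt-t^2/B$.
\item[(e)] Suppose that $\nu\le B^{-20}$. If $\Delta(z)\ge B^4\nu$, then $\ell_e(z)\le-B^7/2$. Every other $z\in\Z$ equals $\sy(\nu\beta)$ for a real $\beta$ with $\|\beta\|\le B^5$. For all such $\beta$,
\[
\ell_e(\sy(\nu\beta))=\beta^{\top}Q^{\top}e-\|\beta\|^2/2+O(B^{-4}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=(\theta,x_0)\in\Z$, and let $\Delta_j$ be the distance between $(x_j(z),\theta)$ and $(x_j(z_*),\theta_*)$. By Cauchy's estimates, the difference of the two output functions on block $j$ is bounded by $C\Delta_j$ and is $C\Delta_j$-Lipschitz in $s$. Its squared $L^2$ norm therefore differs from its Riemann sum by at most $C\Delta_j^2/m$. By Theorem \ref{thm1}(i), for $m\ge2C/\delta^2$,
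\[
\|f(z)-f(z_*)\|^2\ge\frac{\delta^2}2\sum_{j<T}\Delta_j^2\ge c\,\delta^2\Delta(z)^2 .
\]
In the last step we used $\|x_T(z)-x_T(z_*)\|\le C\Delta_{T-1}$. Cauchy's estimates also give
\[
\|f(z)-f(z_*)\|\le C\sqrt L\,\Delta(z),\qquad|e^{\top}\{f(z)-f(z_*)\}|\le CL^3\Delta(z).
\]
These three inequalities prove (d).

The map $\mathcal G(w)=f(\sz(w))-f(z_*)$ is holomorphic on $\|w\|<\delta$, because all states of $\Xi(w)$ are within $2\delta$ of the true ones. There $\|\mathcal G\|\le C\sqrt L$, $|e^{\top}\mathcal G|\le2L^3$, and each coordinate of $\mathcal G$ is $O(m^{-1/2})$. Since $D\Xi(0)$ is an isometry, the inequalities above show that the singular values of $D\mathcal G(0)$ lie in $[c\delta,C\sqrt L]$. Put
\[
J=\{D\mathcal G(0)^{\top}D\mathcal G(0)\}^{1/2},\qquad Q=D\mathcal G(0)J^{-1}.
\]
Part (a) follows from Cauchy's estimates for $\mathcal G$ and $e^{\top}\mathcal G$. Part (b) follows from Theorem \ref{thm1}(ii), and the relative bounds in (c) follow from Theorem \ref{thm1}(iii). In each case the constant is a fixed power of $L$, so we may choose $C_1$ accordingly. Finally, $I=D\Xi(0)^{\top}D\xi_T(z_*)D\sz(0)$ and $\|D\xi_T(z_*)\|\le e^{CL}$. This gives the lower bound on the determinant in (c).

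The first assertion of (e) follows from (d), and the second from (b). For $\|\beta\|\le B^5$, part (a) gives $\|R(\nu\beta)\|+|e^{\top}R(\nu\beta)|\le B\nu^2\|\beta\|^2$. The remainder in the expansion of $\ell_e$ is thus at most
\[
B\nu\|\beta\|^2+B\nu\|\beta\|^3+B^2\nu^2\|\beta\|^4=O(B^{-4}).\qedhere
\]
\end{proof}

\end{document}
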